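\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BPR}{BP\R}
\newcommand{\vb}{\overline v}
\newcommand{\Hb}{\overline H}

\begin{document}

\title{Mahowald invariants and Adams filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a $2$-primary stable homotopy element in the $n$-stem, of Adams filtration $f\geq 1$. We show that its Mahowald invariant lies in a stem between $2n$ and $2n+2^{f-1}$. Thus Jones's lower bound is exact up to an additive constant on every line of the Adams spectral sequence. In particular, the Bredon--L\"offler conjecture holds on every line with at most finitely many exceptions, and there are no exceptions on the first five lines. The proof uses an infinite sequence of gaps in the coefficients of Real Brown--Peterson theory.
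\end{abstract}

\maketitle

\section{Introduction}

This article locates the Mahowald invariant of a stable homotopy element up to an error that does not depend on its stem. We work at the prime $2$. The Mahowald invariant $R(\alpha)$ of a non-zero element $\alpha$ of $\pi_n$ is a set of non-zero elements in a single stem, which we denote by $|R(\alpha)|$.

Belmont and Isaksen \cite{BI} read off Mahowald invariants from $\R$-motivic Adams charts, for most elements through the $11$-stem. Their method has two limits. It needs a complete computation in the relevant degrees, and it applies only where the $\R$-motivic and $C_2$-equivariant stable stems agree. Our argument needs no charts, and it takes place mostly outside that range of agreement.

\subsection{The Bredon--L\"offler conjecture}

Lin's theorem \cite{Lin} implies that $|R(\alpha)|$ is finite, and Jones \cite{Jones} proved that $|R(\alpha)|\geq 2n$. The basic problem in the other direction is the conjecture of Bredon--L\"offler and Mahowald--Ravenel that
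\[
|R(\alpha)|\leq 3n \qquad\text{for } n>0.
\]
See \cite{BG}, \cite{MR}, and \cite[Conjecture 1.29]{HLSX}.

The evidence comes largely from computation. The invariants of the powers of $2$ are known \cite{Landweber, MR, GI}. Behrens \cite{Behrens07} determined the invariants through the $12$-stem, and further values appear in \cite{ZZ}. Bruner and Greenlees \cite{BG} checked an algebraic form of the conjecture in a range, and Bruner \cite{Bruner98} proved a weakened version of that algebraic form.

A bound on the Adams $E_2$-page does not by itself give a bound in homotopy. The difficulty is that an equivariant lift of $\alpha$ can have lower filtration than $\alpha$. Our argument controls such jumps in filtration directly.

\subsection{Bounds from Adams filtration}

Set
\[
b(1)=1,\qquad b(2)=2,\qquad b(f)=2^{f-1}-1\ \text{ for } f\geq 3.
\]

\begin{thm}\label{thm:main}
Let $\alpha$ be a non-zero element of $\pi_n$ of Adams filtration $f\geq 1$. Then
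\[
2n\leq |R(\alpha)|\leq 2n+b(f).
\]
The upper bound is attained for $f=1,2,3,4$.
\end{thm}

\begin{proof}
The lower bound is Jones's theorem. The upper bound follows from Theorem \ref{thm:filtration} and equation \eqref{eq:offset}. The elements $2,4,8,16$ have Mahowald invariants in stems $1,2,3,7$ respectively \cite{MR}.
\end{proof}

We know of no earlier upper bound for $|R(\alpha)|-2n$ that depends only on $f$. Some dependence on $f$ is unavoidable, since $|R(2^f)|$ tends to infinity.

\begin{cor}\label{cor:BL}
Let $\alpha$ be a non-zero element of $\pi_n$, with $n>0$, of Adams filtration $f$.
\begin{enumerate}
\item The Bredon--L\"offler conjecture holds for $\alpha$ if $f\leq 1+\log_2(n+1)$. In particular, it holds for all but finitely many elements of each filtration.
\item The conjecture holds for $\alpha$ if $f\leq 5$.
\item Along any sequence of elements for which $2^f/n$ tends to $0$, the ratio $|R(\alpha)|/n$ tends to $2$.
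\end{enumerate}
\end{cor}

The proof is in Section \ref{sctn:Mahowald}. Table \ref{tab:families} gives the resulting bounds for some well-known families.

We do not prove the full conjecture. Theorem \ref{thm:main} does not imply it for elements whose filtration is much larger than $\log_2 n$, such as most of the image of $J$.

\subsection{Real bordism}

The coefficients of Real Brown--Peterson theory $\BPR$ were computed by Hu and Kriz \cite{HK}. In Section \ref{sctn:gaps} we deduce from their answer that $\pi_{s,w}\BPR$ vanishes whenever
\[
2w-s\in\{1,2,3,5,9,17,33,\dots\}.
\]
The first three of these gaps are familiar; compare \cite{HHR} and \cite{GM}.

Multiplication by $\rho$ lowers $2w-s$ by one and does not change geometric fixed points. In Section \ref{sctn:tower} we show that each gap that an element passes in this way raises its Real Adams--Novikov filtration. Geometric fixed points then convert this into classical Adams filtration.

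The comparison of those two filtrations goes back to \cite{HK} and is used in \cite{LSWX}. Following a Mahowald invariant through an Adams resolution is the idea behind Behrens's filtered root invariants \cite{Behrens06}. The new step here is to use all of the gaps in succession.

\subsection{The $\R$-motivic case}

Section \ref{sctn:motivic} contains the easier analogue for the $\R$-motivic Mahowald invariant of \cite{BI}. There the error is at most $f$. It follows that the method of Belmont and Isaksen applies, in every stem, to all elements of filtration at most $3$.

\section{Notation}

All spectra are $2$-local, and all homotopy groups of classical and equivariant spectra are tensored with $\Z_2$. This preserves exact sequences. For spheres it agrees with $2$-completion.

We denote the classical stable stems by $\pi_n$. Let $\Hb$ be the fiber of the unit map of $H\F_2$. An element of $\pi_n$ has Adams filtration at least $f$ if it lifts to $\pi_n\Hb^{\wedge f}$.

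The $C_2$-sphere $S^{s,w}$ has underlying dimension $s$ and fixed dimension $s-w$. For a genuine $C_2$-spectrum $X$, the group $\pi_{s,w}X$ consists of equivariant maps $S^{s,w}\to X$. For the sphere spectrum we abbreviate this to $\pi^{C_2}_{s,w}$. The underlying spectrum and geometric fixed points functors induce homomorphisms
\[
U:\pi_{s,w}X\to\pi_s(UX),\qquad \Phi:\pi_{s,w}X\to\pi_{s-w}(\Phi X).
\]
The inclusion of fixed points gives an element $\rho$ of $\pi^{C_2}_{-1,-1}$, and $\Phi(\rho)=1$.

\subsection*{Grading conventions}

The \emph{depth} of the bidegree $(s,w)$ is $2w-s$. It is the negative of the Chow degree. Depth is additive under products, the element $\rho$ has depth $-1$, and the bidegrees $(2k,k)$ have depth $0$.

\subsection{The Mahowald invariant}

We use the equivariant description due to Bruner and Greenlees \cite{BG}. Given a non-zero element $\alpha$ of $\pi_n$, choose $w$ as large as possible so that $\alpha=\Phi(\beta)$ for some $\beta$ in $\pi^{C_2}_{n+w,w}$. Then $R(\alpha)$ is the set of elements $U(\beta)$ for all such $\beta$. Since $|R(\alpha)|=n+w$, we have
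\begin{equation}\label{eq:offset}
|R(\alpha)|-2n=w-n=\text{the depth of }\beta.
\end{equation}
We therefore need to bound the depth of $\beta$ in terms of the Adams filtration of $\Phi(\beta)$.

\section{Gaps in Real Brown--Peterson theory}\label{sctn:gaps}

The following theorem is the only input to the upper bound in Theorem \ref{thm:main}. It is due to Hu and Kriz \cite{HK}, building on work of Landweber and Araki. We state part (1) in the form given in the appendix of \cite{GM}.

\begin{thm}\label{thm:HK}
\mbox{}
\begin{enumerate}
\item Give $\rho$, $u$, and $\vb_m$ the degrees $(-1,-1)$, $(0,-2)$, and $(2^{m+1}-2,2^m-1)$, and set $\vb_0=2$. Then $\pi_{*,*}\BPR$ is the $\Z_2$-subalgebra of
\[
\Z_2[\rho,u^{\pm1},\vb_1,\vb_2,\dots]\big/\big(\rho^{2^{m+1}-1}\vb_m : m\geq0\big)
\]
generated by $\rho$ and the elements $u^{2^m\ell}\vb_m$ for $m\geq0$ and $\ell\in\Z$. The map $U$ to $\pi_*BP$ is given by $\rho\mapsto0$, $u\mapsto1$, and $\vb_m\mapsto v_m$.
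\item The geometric fixed points of $\BPR$ are $H\F_2$, compatibly with the unit maps.
\item The spectrum $\BPR\wedge\BPR$ is a wedge of spectra $\Sigma^{2k,k}\BPR$, and the unit map of the second factor is the inclusion of one summand.
\end{enumerate}
\end{thm}

Note that $u$ has depth $-4$, while each $\vb_m$ has depth $0$.

\begin{lemma}\label{lem:monomials}
In depth $d>0$, the group $\pi_{s,w}\BPR$ is spanned by monomials
\[
\rho^j u^{-2^m\ell}\,\vb_m\, y,
\]
where $m\geq0$, $\ell\geq1$, $0\leq j\leq 2^{m+1}-2$, and $y$ is a monomial in the $\vb_i$. For such a monomial,
\[
d=2^{m+2}\ell-j.
\]
\end{lemma}

\begin{proof}
Consider a non-zero product of the generators in Theorem \ref{thm:HK}(1), of positive depth. It is not a power of $\rho$, so it involves at least one generator $u^{2^m\ell}\vb_m$. Take $m$ to be the smallest index that occurs. Then the total exponent of $u$ is divisible by $2^m$. This exponent is negative, because $\rho$ and the $\vb_i$ have non-positive depth. Finally, the relation $\rho^{2^{m+1}-1}\vb_m=0$ bounds the exponent of $\rho$.
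\end{proof}

\begin{defn}
A positive integer $d$ is a \emph{gap} if $d=1$ or $d=2^k+1$ for some $k\geq0$. For any integer $d$, let $g(d)$ be the number of gaps that are at most $d$.
\end{defn}

Thus $g(d)=0$ for $d\leq0$, and $g(2^k+1)=k+2$.

\begin{prop}\label{prop:gap}
If $2w-s$ is a gap, then $\pi_{s,w}\BPR$ is zero.
\end{prop}

\begin{proof}
Let $d$ be the depth of a monomial as in Lemma \ref{lem:monomials}. The bounds on $j$ give
\begin{equation}\label{eq:interval}
(2\ell-1)\,2^{m+1}<d-1<2\ell\cdot 2^{m+1}.
\end{equation}
So $d-1$ is larger than $2^{m+1}$ and is not divisible by $2^{m+1}$. Such a number is neither zero nor a power of $2$. Hence there are no monomials whose depth is a gap.
\end{proof}

\begin{remark}\label{rem:only-gaps}
There are no other positive depths in which $\pi_{*,*}\BPR$ vanishes. If $d>0$ is not a gap, then $2^{m+1}<d-1<2^{m+2}$ for some $m\geq0$. The element $\rho^{2^{m+2}-d}u^{-2^m}\vb_m$ is non-zero and has depth $d$.
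\end{remark}

The next result accounts for the term $-1$ in the definition of $b(f)$.

\begin{prop}\label{prop:underlying}
If $2w-s=2^k$ with $k\geq2$, then $U:\pi_{s,w}\BPR\to\pi_sBP$ is injective.
\end{prop}

\begin{proof}
Consider a monomial as in Lemma \ref{lem:monomials}, with $d=2^k$. By \eqref{eq:interval} we have $2^k>2^{m+1}$. Hence $2^{m+1}$ divides $j=2^{m+2}\ell-2^k$, which forces $j=0$.

Every element of $\pi_{s,w}\BPR$ is therefore the product of $u^{-2^{k-2}}$ with a polynomial in $\vb_1,\vb_2,\dots$ over $\Z_2$. The map $U$ takes it to the same polynomial in $v_1,v_2,\dots$.
\end{proof}

\section{The Real Adams--Novikov tower}\label{sctn:tower}

We now transfer the gaps from $\BPR$ to the sphere. Let $I$ be the fiber of the unit map of $\BPR$, and let $I^f$ be its $f$-fold smash power. The cofiber sequences
\begin{equation}\label{eq:tower}
I^{f+1}\longrightarrow I^f\longrightarrow \BPR\wedge I^f
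\end{equation}
form a tower over the sphere $I^0$.

\begin{lemma}\label{lem:lift}
If $2w-s-f$ is a gap, then every element of $\pi_{s,w}I^f$ lifts to $\pi_{s,w}I^{f+1}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HK}(3), the spectrum $\BPR\wedge I$ is a wedge of spectra $\Sigma^{2k-1,k}\BPR$. By induction on $f$, the spectrum $\BPR\wedge I^f$ is a wedge of spectra $\Sigma^{2k-f,k}\BPR$. Therefore $\pi_{s,w}(\BPR\wedge I^f)$ is a direct sum of groups
\[
\pi_{s-2k+f,\,w-k}\BPR.
\]
Each of these has depth $2w-s-f$, so it vanishes by Proposition \ref{prop:gap}. Now apply the long exact sequence of \eqref{eq:tower}.
\end{proof}

\begin{lemma}\label{lem:Phi}
Geometric fixed points take the tower $\{I^f\}$ to the classical Adams tower $\{\Hb^{\wedge f}\}$.
\end{lemma}

\begin{proof}
The functor $\Phi$ is exact and symmetric monoidal. By Theorem \ref{thm:HK}(2), it takes the map $I\to S^{0,0}$ to the map $\Hb\to S^0$.
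\end{proof}

For $\gamma$ in $\pi_{s,w}I^f$, let $\phi(\gamma)$ be the image of $\Phi(\gamma)$ in $\pi_{s-w}$. This element does not change if we multiply $\gamma$ by $\rho$, or if we replace $\gamma$ by a lift to $I^{f+1}$.

\begin{prop}\label{prop:count}
Let $\gamma$ be an element of $\pi_{s,w}I^f$. Then $\phi(\gamma)$ has Adams filtration at least
\[
f+g(2w-s-f).
\]
\end{prop}

\begin{proof}
We use induction on $d=2w-s-f$, for all $s$, $w$, and $f$ at once. If $d\leq0$, then $g(d)=0$, and the claim follows from Lemma \ref{lem:Phi}. Suppose that $d>0$.

If $d$ is not a gap, consider $\rho\gamma$ in $\pi_{s-1,w-1}I^f$. This lowers $d$ by one and leaves $f$ unchanged. By induction, $\phi(\gamma)=\phi(\rho\gamma)$ has filtration at least $f+g(d-1)=f+g(d)$.

If $d$ is a gap, Lemma \ref{lem:lift} provides a lift $\gamma'$ of $\gamma$ to $\pi_{s,w}I^{f+1}$. This lowers $d$ by one and raises $f$ by one. By induction, $\phi(\gamma)=\phi(\gamma')$ has filtration at least $f+1+g(d-1)=f+g(d)$.
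\end{proof}

\section{Mahowald invariants}\label{sctn:Mahowald}

\begin{thm}\label{thm:filtration}
Let $f\geq1$, and let $\beta$ be an element of $\pi^{C_2}_{s,w}$ with $s-w\geq0$. If $2w-s>b(f)$, then $\Phi(\beta)$ has Adams filtration at least $f+1$.
\end{thm}

\begin{proof}
Suppose first that $f$ is $1$ or $2$. Then $2w-s\geq f+1$, and $g(f+1)=f+1$. Apply Proposition \ref{prop:count} to $\beta$, regarded as an element of $\pi_{s,w}I^0$.

Now suppose that $f\geq3$. Multiplication by $\rho$ changes neither $\Phi(\beta)$ nor $s-w$, so we may assume that $2w-s=2^{f-1}$. Then
\[
s=2(s-w)+2^{f-1}>0.
\]
The group $\pi_s$ is finite and $\pi_sBP$ is torsion free, so $U(\beta)$ maps to zero in $\pi_sBP$. Proposition \ref{prop:underlying} shows that $\beta$ maps to zero in $\pi_{s,w}\BPR$. Hence $\beta$ lifts to an element $\gamma$ of $\pi_{s,w}I^1$.

Since $f\geq3$, we have $2^{f-1}-1\geq 2^{f-2}+1$. By Proposition \ref{prop:count}, the filtration of $\Phi(\beta)=\phi(\gamma)$ is at least
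\[
1+g(2^{f-1}-1)\geq 1+g(2^{f-2}+1)=f+1. \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Observe that Lin's theorem was not used.

\begin{ex}
Suppose that $\beta$ has depth $8$ and that $s-w\geq0$. It lifts to $I^1$ by Proposition \ref{prop:underlying}, and there the quantity $2w-s-f$ equals $7$. It then passes the gaps $5$, $3$, $2$, and $1$, gaining one filtration at each. So $\Phi(\beta)$ has filtration at least $5$. The element $16$ of $\pi_0$ has filtration $4$ and has a lift of depth $7$, so the number $8$ cannot be lowered.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
Since $n>0$, we have $f\geq1$. By Theorem \ref{thm:main}, the conjecture holds for $\alpha$ whenever $b(f)\leq n$.

For $f\geq3$, this inequality is equivalent to $f\leq1+\log_2(n+1)$. For $f\leq2$ it always holds, because the only non-zero element of $\pi_1$ has filtration $1$. For fixed $f$, only finitely many elements lie in the positive stems below $b(f)$. This proves (1).

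For (2), we use the Adams chart through the $14$-stem \cite{Ravenel}. The first positive stems that contain non-zero elements of filtrations $1,2,3,4$ are $1,2,3,7$ respectively, and these are exactly the values of $b(f)$. Below the stem $b(5)=15$, the only elements of filtration $5$ in positive stems are $\mu_9$ and the odd multiples of $\zeta_{11}$. Their Mahowald invariants were computed in \cite{Behrens07}, and they satisfy the conjecture.

Part (3) is immediate from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
In terms of stunted projective spectra, Theorem \ref{thm:main} is an effective form of the injectivity in Lin's theorem. If $\alpha$ in $\pi_n$ has filtration $f\geq1$, then the composite
\[
S^{n-1}\xrightarrow{\ \alpha\ }S^{-1}\longrightarrow \R P^\infty_{-N}
\]
is non-zero for all $N>n+b(f)$.
\end{remark}

\begin{remark}
There is also a geometric reading. Let $M$ be a closed $s$-manifold with an involution, equipped with an equivariant stable framing modelled on the representation whose compactification is $S^{s,w}$. The Pontryagin--Thom construction gives an element $\beta$ of $\pi^{C_2}_{s,w}$, and $\Phi(\beta)$ is the framed bordism class of the fixed set, which has dimension $n=s-w$. If this class is non-zero of filtration $f\geq1$, then
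\[
\dim M\leq 2n+b(f).
\]
\end{remark}

\section{Comparison with $\R$-motivic homotopy}\label{sctn:motivic}

Let $\pi^\R_{s,w}$ denote the $\R$-motivic stable stems, completed at $2$ and $\eta$. Betti realization followed by geometric fixed points gives a map $\pi^\R_{s,w}\to\pi_{s-w}$, which we also call $\Phi$.

To define the $\R$-motivic Mahowald invariant $R^\R(\alpha)$, Belmont and Isaksen choose $\beta$ in $\pi^\R_{s,w}$ with $\Phi(\beta)=\alpha$ and with $w$ maximal. They then take the image of $\beta$ in the $\C$-motivic group $\pi^\C_{s,w}$ \cite[Definition 4.4]{BI}. We write $|R^\R(\alpha)|$ for $s$.

In the motivic setting, every positive depth behaves like a gap. This makes the analogue of Theorem \ref{thm:main} elementary.

\begin{prop}\label{prop:motivic}
Let $\alpha$ be a non-zero element of $\pi_n$ of Adams filtration $f$. Then
\[
|R^\R(\alpha)|\leq 2n+f.
\]
If $n>0$, then $|R^\R(\alpha)|\leq 3n$.
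\end{prop}

\begin{proof}
Suppose that $\alpha=\Phi(\beta)$, where $\beta$ lies in $\pi^\R_{s,w}$ and has depth $d$. We must show that $d\leq f$, and we may assume that $d>0$.

The generators $\rho$, $\tau$, $\tau_i$, and $\xi_i$ of the $\R$-motivic dual Steenrod algebra have depths $-1$, $-2$, $-1$, and $0$. By the cobar complex, the $\R$-motivic Adams $E_2$-page vanishes in stem $s$, filtration $i$, and weight $w$ unless $s+i-2w\geq0$. Hence $\beta$ has $\R$-motivic Adams filtration at least $d$.

Mod $2$ motivic cohomology realizes to $H\underline{\F}_2$ \cite{HO}, and there is a unital map $\Phi H\underline{\F}_2\to H\F_2$. Thus $\Phi$ maps the $\R$-motivic Adams tower to the classical one, and $\alpha$ has filtration at least $d$.

For the last claim, the Adams vanishing line \cite{Ravenel} gives $2f\leq n+3$ when $n>0$. So $f\leq n$ for $n\geq3$. The same inequality holds for $\eta$ and $\eta^2$.
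\end{proof}

\begin{cor}\label{cor:compare}
If $\alpha$ has Adams filtration at most $3$, then $R(\alpha)$ is the Betti realization of $R^\R(\alpha)$.
\end{cor}

\begin{proof}
By \cite[Theorem 4.10]{BI}, which rests on \cite{BGI}, the conclusion holds whenever $R^\R(\alpha)$ lies in $\pi^\C_{s,w}$ with $2w-s<4$. Proposition \ref{prop:motivic} gives $2w-s\leq3$.
\end{proof}

\begin{remark}
Through the $11$-stem, the elements left untreated in \cite{BI} are $2^k$ for $k\geq4$, $8\sigma$, $\eta\epsilon$, $\mu_9$, $\eta\mu_9$, and the multiples of $\zeta_{11}$. All of them have Adams filtration at least $4$, as Corollary \ref{cor:compare} requires.
\end{remark}

\section{Tables}

Table \ref{tab:check} compares Theorem \ref{thm:main} with known values from \cite{BI} and \cite{MR}. Table \ref{tab:families} applies the theorem to the Kervaire classes, to Mahowald's family $\eta_j$ \cite{Mahowald} and its $\eta$-multiples, and to Bruner's family \cite{Bruner81}. Each row holds for every $j$ for which the indicated class detects a homotopy element.

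\begin{table}[h]
\caption{Some known Mahowald invariants}\label{tab:check}
\begin{tabular}{llllll}
\toprule
$f$ & $n$ & $\alpha$ & $R(\alpha)$ & $|R(\alpha)|-2n$ & $b(f)$\\
\midrule
$1$ & $3$ & $\nu$ & $\sigma$ & $1$ & $1$\\
$1$ & $7$ & $\sigma$ & $\sigma^2$ & $0$ & $1$\\
$2$ & $6$ & $\nu^2$ & $\sigma^2$ & $2$ & $2$\\
$2$ & $7$ & $2\sigma$ & $\eta_4$ & $2$ & $2$\\
$3$ & $7$ & $4\sigma$ & $\eta\eta_4$ & $3$ & $3$\\
$3$ & $8$ & $\epsilon$ & $\overline\sigma$ & $3$ & $3$\\
$4$ & $0$ & $16$ & $8\sigma$ & $7$ & $7$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Bounds for some families}\label{tab:families}
\begin{tabular}{lllll}
\toprule
detected by & $f$ & $n$ & $|R(\alpha)|\geq$ & $|R(\alpha)|\leq$\\
\midrule
$h_j^2$ & $2$ & $2^{j+1}-2$ & $2^{j+2}-4$ & $2^{j+2}-2$\\
$h_1h_j$ & $2$ & $2^j$ & $2^{j+1}$ & $2^{j+1}+2$\\
$h_1^2h_j$ & $3$ & $2^j+1$ & $2^{j+1}+2$ & $2^{j+1}+5$\\
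$h_2h_j^2$ & $3$ & $2^{j+1}+1$ & $2^{j+2}+2$ & $2^{j+2}+5$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Behrens06} M. Behrens, \emph{Root invariants in the Adams and Adams--Novikov spectral sequences}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{Behrens07} M. Behrens, \emph{Some root invariants at the prime 2}, Geom. Topol. Monogr. 10 (2007).

\bibitem{BGI} E. Belmont, B. J. Guillou, and D. C. Isaksen, \emph{$C_2$-equivariant and $\R$-motivic stable stems II}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{BI} E. Belmont and D. C. Isaksen, \emph{$\R$-motivic stable stems}, arXiv:2001.03606.

\bibitem{Bruner81} R. R. Bruner, \emph{An infinite family in $\pi_*S^0$ derived from Mahowald's $\eta_j$ family}, Proc. Amer. Math. Soc. 82 (1981).

\bibitem{Bruner98} R. R. Bruner, \emph{Some remarks on the root invariant}, Fields Inst. Commun. 19 (1998), 31--37.

\bibitem{BG} R. R. Bruner and J. P. C. Greenlees, \emph{The Bredon--L\"offler conjecture}, Experiment. Math. 4 (1995).

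\bibitem{GM} J. P. C. Greenlees and L. Meier, \emph{Gorenstein duality for real spectra}, Algebr. Geom. Topol. 17 (2017).

\bibitem{GI} B. J. Guillou and D. C. Isaksen, \emph{The Bredon--Landweber region in $C_2$-equivariant stable homotopy groups}, arXiv:1907.01539.

\bibitem{HO} J. Heller and K. Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{HHR} M. A. Hill, M. J. Hopkins, and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{HLSX} M. J. Hopkins, J. Lin, X. D. Shi, and Z. Xu, \emph{Intersection forms of spin 4-manifolds and the Pin(2)-equivariant Mahowald invariant}, arXiv:1812.04052.

\bibitem{HK} P. Hu and I. Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology 40 (2001).

\bibitem{Jones} J. D. S. Jones, \emph{Root invariants and cup-$r$-products in stable homotopy theory}, Bull. London Math. Soc. 17 (1985).

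\bibitem{Landweber} P. S. Landweber, \emph{On equivariant maps between spheres with involutions}, Ann. of Math. 89 (1969).

\bibitem{LSWX} G. Li, X. D. Shi, G. Wang, and Z. Xu, \emph{Hurewicz images of real bordism theory and real Johnson--Wilson theories}, Adv. Math. 342 (2019).

\bibitem{Lin} W. H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).

\bibitem{Mahowald} M. Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology 16 (1977).

\bibitem{MR} M. Mahowald and D. C. Ravenel, \emph{The root invariant in homotopy theory}, Topology 32 (1993), 865--898.

\bibitem{Ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{ZZ} D. Zhang and K. Zhang, \emph{Computations of classical Mahowald invariants at prime 2}, arXiv:2510.05062.

\end{thebibliography}

\end{document}
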